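\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\ho}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{Ind}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\irr}{\mathfrak{Irr}}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\sra}{\twoheadrightarrow}
\newcommand{\De}{\Delta}

\begin{document}
\title{The spectrum of the symplectic Grassmannian for arbitrary characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Ff$ be a non-archimedean local field of characteristic different from $2$, and let $I(\chi)$ be the Siegel degenerate principal series of $\mathrm{Sp}_{n+m}(\Ff)$ attached to a smooth character $\chi$ of $\Ff^\times$. We prove
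\[\dim_\C\ho_{\mathrm{Sp}_n\times\mathrm{Sp}_m}(I(\chi),\pi\otimes\pi')\le 1\]
for all $n$, $m$, $\chi$ and all irreducible $\pi$, $\pi'$. We also determine when a non-zero morphism exists and what its support is. For unitary $\chi$ this is due to Droschl. His formula for the spectrum stays valid unless $\chi^2$ is a negative integral power of the absolute value. At these characters it can fail: a representation of the smaller group can have three partners, although never more.
\end{abstract}

\section{Introduction}
Let $\Ff$ be a non-archimedean local field of characteristic different from $2$ with absolute value $\nu$, and let $G_n$ be the symplectic group of rank $n$ over $\Ff$. Let $W_1$ and $W_2$ be symplectic spaces of dimensions $2n\le 2m$, where $W_2$ carries the negative of the standard form. The symplectic Grassmannian $X$ consists of the Lagrangian subspaces of $W_1\oplus W_2$. It is a spherical $G_n\times G_m$-variety whose orbits are totally ordered by closure. A smooth character $\chi$ of $\Ff^\times$ defines a line bundle on $X$. Its sections form the representation $I(\chi)$ of $G_{n+m}$ obtained by normalized induction from the character $\chi\circ\det$ of the Siegel parabolic. We call $\pi'\in\irr(G_m)$ a \emph{lift} of $\pi\in\irr(G_n)$ if $\pi\otimes\pi'^\vee$ is a quotient of $I(\chi)$. These quotients make up the \emph{spectrum}.

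For \emph{unitary} $\chi$, Droschl \cite{D2} computed the spectrum and showed that it is multiplicity-free. He also proved the \emph{lifting property}: if $\pi\otimes\pi'^\vee$ is a quotient of the space of compactly supported sections over an orbit, then every morphism $I(\chi)\to\pi\otimes\pi'^\vee$ is supported in the closure of that orbit. This describes the local Miyawaki liftings, which Atobe \cite{At1} had computed for almost tempered unitary $\pi$. For arbitrary $\chi$, multiplicity one is known when $n=m$ and $\pi'=\pi$. This was conjectured by Kudla and Rallis \cite{KR2} and proved in \cite{D1}.

In this paper we remove all of these restrictions. In particular we cover every point of reducibility of $I(\chi)$. The other space studied in \cite{D2}, the space of matrices, has no comparable parameter, since a character merely twists its spectrum. We do not treat metaplectic covers.

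We need some notation. We call smooth characters of $\Ff^\times$ \emph{exponents} and write them additively, so that $y+s=y\nu^s$ and $-y=y^{-1}$. We write $y\le z$ if $z=y+i$ for an integer $i\ge0$. For a segment $[y,z]=\{y,y+1,\ldots,z\}$ let $\Z[y,z]$ be the one-dimensional subrepresentation of $y\times\cdots\times z$. The empty segment $[z+1,z]$ is allowed. Put
\[a=\chi^{-1}\nu^{-\frac{m-n+1}{2}},\qquad b=\chi^{-1}\nu^{\frac{m-n-1}{2}}=a+(m-n).\]
We label the orbits by exponents $x\le a+1$:
\[X_x=\{L:\dim L\cap W_1=a+1-x\}=\{L:\dim L\cap W_2=b+1-x\}.\]
For an irreducible $\pi$ and an exponent $c$, let $x_c(\pi)$ be the least $x\le c+1$ such that $\pi\hra\Z[x,c]\rtimes\tau$ for some irreducible $\tau$.

\begin{theorem}\label{T:1}
Let $\chi$ be any smooth character, $n\le m$, $\pi\in\irr(G_n)$ and $\pi'\in\irr(G_m)$.
\begin{enumerate}
\item $\dim_\C\ho_{G_n\times G_m}(I(\chi),\pi\otimes\pi'^\vee)\le1$.
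\item The support of a non-zero morphism is the closure of $X_{x_b(\pi')}$. In particular the lifting property holds.
\item The representation $\pi$ has at least one and at most three lifts.
\end{enumerate}
\end{theorem}

We call $\chi$ \emph{exceptional} if $\chi^2=\nu^{-j}$ for an integer $j\ge1$, or equivalently if $-b\le a$. For a segment $\De$ let $\Z(\De)\otimes E_\De\pi$ be the largest subrepresentation of the Jacquet module of $\pi$ on which $\gl_{|\De|}$ acts by $\Z(\De)$.

\begin{theorem}\label{T:2}
Keep the notation of Theorem~\ref{T:1}.
\begin{enumerate}
\item Let $y=x_a(\pi)$ and $\pi\hra\Z[y,a]\rtimes\tau$ with $\tau$ irreducible. Assume $-b\notin[y,a]$, which is automatic if $\chi$ is not exceptional. Then the lifts of $\pi$ are the irreducible subrepresentations of $\Z[y,b]\rtimes\tau$.
\item Let $\chi$ be exceptional and $x=x_b(\pi')$. Then $\pi'$ is a lift of $\pi$ if and only if
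\begin{equation}\label{E:A}
x\le a+1,\qquad \pi'\hra\Z[x,b]\rtimes E_{[x,a]}\pi,
\end{equation}
and one of the following holds.
\begin{enumerate}
\item $x>-a$ and $x_a(\pi)=x$.
\item $x\le-a$ and $\pi'\hra\xi\times\Z[x,b]\rtimes E_{[x,a]}\pi_0$. Here $\pi\hra\xi\rtimes\pi_0$, where $\pi_0$ is irreducible and $\xi$ is a product of characters $\Z[y_i,x-1]$ of the largest possible degree.
\end{enumerate}
\end{enumerate}
\end{theorem}

For unitary $\chi$, part (1) is the formula of \cite{D2}. It produces at most two lifts, so the next result shows that its hypothesis cannot be dropped. It also shows that the bound in Theorem~\ref{T:1}(3) is sharp.

\begin{theorem}\label{T:3}
Let $\Ff$ have characteristic $0$, let $\mu$ be a character of order two, and let $j\ge1$. For $\chi=\mu\nu^{-j/2}$ and $(n,m)=(j,2j+1)$ there is a representation $\pi\in\irr(G_n)$ with three lifts.
\end{theorem}

As in \cite{Mi1}, \cite{GT}, \cite{D1} and \cite{D2}, we lower the rank by taking derivatives. When $\chi$ is unitary, the exponents that have to be removed all have negative real part. For exceptional $\chi$ two new problems arise. Firstly, the non-open strata of the Jacquet module of $I(\chi)$ contribute. We control them by a Fourier transform that treats all orbits at once, and by a support theorem that uses only the equivariance under the larger group. Secondly, one meets self-dual segments $\De$, for which morphisms on an orbit need not factor through the socle of $E_\De\pi$. Here the key result is that this socle occurs only once in the composition series of $E_\De\pi$ (Proposition~\ref{P:sd}). We do not use the multiplicity one theorems of \cite{D1} and \cite{D2}.

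\section{Preliminaries}
All representations are smooth and complex, and induction and Jacquet functors are normalized. We write $[V:\pi]$ for the Jordan--H\"older multiplicity, and $S(-)$ for compactly supported locally constant functions or sections.

\subsection{The general linear group}
The support of a representation means its cuspidal support. We use the classification $\mathfrak m\mapsto\Z(\mathfrak m)$ and the following facts \cite[6.1, 7.1, 8.5]{Ze}.
\begin{itemize}
\item[(Z1)] If no segment of $\mathfrak m$ is linked to a segment of $\mathfrak n$, then $\Z(\mathfrak m)\times\Z(\mathfrak n)$ is irreducible, and the two factors commute.
\item[(Z2)] If $\De\in\mathfrak m$ ends in the largest exponent of $\mathfrak m$, then $\Z(\mathfrak m)\hra\Z(\De)\times U$ for some $U$.
\item[(Z3)] The multisegments of the constituents of $\Z(\De_1)\times\cdots\times\Z(\De_l)$ arise by repeatedly replacing two linked segments by their union and intersection.
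\end{itemize}
Bernstein reciprocity and the action of the Bernstein center give:
\begin{itemize}
\item[(V)] Let $\xi$ have finite length, and suppose some exponent of $\De$ does not occur in its support. Then all $\mathrm{Ext}$-groups from $\Z(\De)\times U$ or $U\times\Z(\De)$ to $\xi$ vanish, for every $U$. The same holds if a second group acts on $U$ and $\xi$.
\end{itemize}
Next let $Y$ and $K$ be vector spaces. Let $\gl(Y)$ act on $S(\ho(K,Y))$ and $S(\ho(Y,K))$ by translation, twisted by a character $\Z[y,z]$. Fibering the strata of fixed rank over the image, respectively the kernel, gives:
\begin{itemize}
\item[(R)] The maps $K\to Y$ with $e$-dimensional cokernel contribute a subquotient of the form $U\times\Z[z-e+1,z]$. The maps $Y\to K$ with $e$-dimensional kernel contribute one of the form $\Z[y,y+e-1]\times U$.
\end{itemize}
The following lemma is close to Chan's results on the product functor \cite{Ch}. We include a direct proof.

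\begin{lemma}\label{L:P}
Let $\Lambda\in\irr(\gl_k)$ have support in $\De=[y,z]$. Put $\Pi=\Z(\De)\times\Lambda$, which is irreducible by \textup{(Z1)}. The largest $N$ with $\Z(\De)\otimes N\subseteq r_{|\De|,k}(\Pi)$ is $\Lambda$. So is the largest $N$ with $N\otimes\Z(\De)\subseteq r_{k,|\De|}(\Pi)$.
\end{lemma}
\begin{proof}
The two claims are exchanged by $g\mapsto{}^tg^{-1}$, so we prove the first. Since $\Lambda\times\Z(\De)\cong\Pi$, we have $\Lambda\subseteq N$. Put $p=k+|\De|$ and twist so that $z=\nu^{(p-1)/2}$. Let $M$ be the smooth part of $\ho_{\gl_p}(S(\Mat_{p,p}),\Pi)$, a representation of the second copy of $\gl_p$.

By (R) and (V), the matrices of rank less than $k$ contribute neither morphisms nor extensions. Hence $M$ contains the full contribution of the matrices of rank $k$, which is induced from a character and a twist of $N$. On the other hand, the Fourier transform turns the action into translation on the dual space twisted by $\Z[z+1,z+p]$. By (R) and (V) only the invertible matrices then contribute, so $M$ is irreducible. Thus $N$ is irreducible.
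\end{proof}

\subsection{The symplectic group}
Let $r_k$ be the Jacquet functor from $G_n$ to $\gl_k\times G_{n-k}$. For $V$ of finite length and a multiset $\beta$ of exponents, let $r_\beta V$ be the direct summand of $r_{|\beta|}V$ with $\gl$-support $\beta$. This is an exact functor. By the Geometric Lemma \cite{BZ2}, \cite{Ta}, $r_k(\xi\rtimes V)$ has a filtration with subquotients
\begin{equation}\label{E:GL}
\xi_1\times V_1\times\xi_3^{\mathfrak c}\ \otimes\ \xi_2\rtimes V_2.
\end{equation}
Here $\xi_1\otimes\xi_2\otimes\xi_3$ and $V_1\otimes V_2$ stand for Jacquet modules of $\xi$ and $V$, and $\mathfrak c$ is the twist by $g\mapsto{}^tg^{-1}$.

Let $\Z(\De)\otimes D_\De V$ be the largest quotient of $r_{|\De|}V$ on which $\gl_{|\De|}$ acts by $\Z(\De)$. Then
\[\ho(V,\Z(\De)\rtimes U)=\ho(D_\De V,U),\qquad \ho(\Z(\De)^\vee\rtimes U,V)=\ho(U,E_\De V).\]
Let $V\mapsto V^*$ be the contragredient composed with the MVW-involution \cite{MVW}. It fixes irreducible representations and satisfies $(\xi\rtimes V)^*\cong\xi^\vee\rtimes V^*$. Thus $E_\De\pi\cong(D_\De\pi)^*$ for irreducible $\pi$. For irreducible $\tau$ we get
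\[\ho(\pi,\Z(\De)\rtimes\tau)\cong\ho(\tau,E_\De\pi).\]

If neither $x$ nor $-c$ occurs in the support of $\xi$, then
\begin{equation}\label{E:stab}
E_{[x,c]}(\xi\rtimes V)\hra\xi\rtimes E_{[x,c]}V.
\end{equation}
Indeed, suppose $\Z[x,c]$ maps non-trivially to the first factor of \eqref{E:GL}. Then a non-empty $\xi_1$ involves $x$, and a non-empty $\xi_3$ involves $-c$.

\section{Representation theoretical results}
In this section all representations have finite length.

\subsection{Derivatives}
An \emph{interval} with top $z$ is a set $J=[y,z]$ or $J=(-\infty,z]$. We call it \emph{regular} if $-z\notin J$. The \emph{level} $\ell_J(V)$ is the largest multiplicity of $z$ in a multiset $\beta$ with entries in $J$ and $r_\beta V\ne0$. If it is $0$, then $V$ is called \emph{$J$-reduced}. A \emph{$J$-product} is a representation $\Z[y_1,z]\times\cdots\times\Z[y_l,z]$ with $y_i\in J$ and $l\ge0$. It is irreducible and determined by its support.

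The next lemma is a variant of the highest derivatives of \cite{Ja}, \cite{Mi2}, \cite{AM}, and of their version for segments due to Lapid and M\'inguez, see \cite[\S2.2]{D2}.

\begin{lemma}\label{L:der}
Let $J$ be regular.
\begin{enumerate}
\item Let $\xi$ be a $J$-product with $l$ factors and support $\beta$, and let $V\neq0$ be $J$-reduced. Then $\xi\rtimes V$ has level $l$ and $r_\beta(\xi\rtimes V)=\xi\otimes V$.
\item Every irreducible $\pi$ embeds in $\xi\rtimes\pi_0$ for a unique $J$-product $\xi$ and a unique irreducible $J$-reduced $\pi_0$. We call $(\xi,\pi_0)$ the \emph{$J$-datum} of $\pi$. We have $r_\beta\pi=\xi\otimes\pi_0$. Moreover $\pi$ is the socle of $\xi\rtimes\pi_0$ and its only constituent with $r_\beta\ne0$.
\item With this notation, $\ho(\pi,\xi\rtimes V)=\ho(\pi_0,V)$ for all $V$, and $[\xi\rtimes V:\pi]=[V:\pi_0]$ for $J$-reduced $V$. If $\pi\hra\zeta\rtimes V$ for a $J$-product $\zeta$, then $\zeta$ is a subproduct of $\xi$.
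\end{enumerate}
\end{lemma}
\begin{proof}
Consider a term \eqref{E:GL} with $\gl$-support $\gamma$ in $J$. A non-empty $\xi_3$ involves $z$, and $-z\notin J$, so $\xi_3$ is empty. The factor $V_1$ does not involve $z$. Hence $\gamma$ contains $z$ at most $l$ times, and equality forces $\xi_1=\xi$. This proves (1). It also shows that $\beta$ is the smallest such $\gamma$ that contains $z$ exactly $l$ times.

If $\pi$ is not $J$-reduced, Frobenius reciprocity and (Z2) give $\pi\hra\Z[y_1,z]\rtimes\pi_1$ with $y_1\in J$. Iterating produces a datum. By (1) and Frobenius reciprocity, every irreducible subrepresentation of $\xi\rtimes\pi_0$ has $r_\beta=\xi\otimes\pi_0$. So $\pi$ determines $l$, $\beta$ and $\pi_0$. The remaining claims follow.
\end{proof}

\begin{lemma}\label{L:raise}
Let $J=[y,z]$ be regular and non-empty, $c\ge z$ and $-c\notin J$. Let $(\zeta,\tau_0)$ be the $J$-datum of an irreducible $\tau$, and put $\xi=\Z(J)\times\zeta$. Then $V=\Z[z+1,c]\rtimes\tau_0$ is $J$-reduced,
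\[\Z[y,c]\rtimes\tau\hra\xi\rtimes V,\]
and both sides have the same socle. If $\pi$ is an irreducible subrepresentation with $J$-datum $(\xi,\pi_0)$ and $x_c(\pi)=y$, then $x_c(\pi_0)=z+1$.
\end{lemma}
\begin{proof}
The representation $V$ is $J$-reduced by \eqref{E:GL}, since $z+1,-c\notin J$. The embedding exists because $\Z[y,c]$ commutes with $\zeta$. By \eqref{E:GL}, $r_\beta(\Z[y,c]\rtimes\tau)$ already has $\xi\otimes V$ as a subquotient. So $r_\beta$ kills the cokernel, and no irreducible subrepresentation of $\xi\rtimes V$ survives in it.

Finally $x_c(\pi_0)\le z+1$ because $\pi_0\hra V$, and $x_c(\pi_0)\notin J$ because $\pi_0$ is $J$-reduced. If $x_c(\pi_0)=y'<y$, then $\Z[y',c]$ commutes with $\xi$ and we get $x_c(\pi)\le y'$.
\end{proof}

\subsection{Regular and self-dual segments}
Let $\De=[y,z]$ be non-empty and either regular or \emph{self-dual}, that is, $y=-z$. Put $\kappa=1$ in the first case and $\kappa=2$ in the second. We abbreviate $\Z=\Z(\De)$, $E=E_\De$, $D=D_\De$, and levels refer to $\De$. Let $\omega_l(V)$ be the total length of the $r_\beta V$, where $\beta$ has entries in $\De$ and contains $z$ exactly $l$ times. The following count refines the one in \cite[\S3.3]{D2}. Constituents are counted with multiplicity.

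\begin{lemma}\label{L:count}
Let $\tau$ be irreducible of level $l$ and let $\pi\hra\Z\rtimes\tau$ be irreducible. Then $\pi$ and $\Z\rtimes\tau$ have level $l+1$, $E\pi$ has level $l$, and
\begin{equation}\label{E:count}
\omega_l(\tau)\le\omega_l(E\pi)\le\omega_{l+1}(\pi)\le\omega_{l+1}(\Z\rtimes\tau)=\kappa\,\omega_l(\tau).
\end{equation}
\begin{enumerate}
\item If $\De$ is regular, $\pi$ is the only constituent of $\Z\rtimes\tau$ of level $l+1$.
\item If $\De$ is self-dual and $\Z\rtimes\tau$ is reducible, there are exactly two constituents of level $l+1$, and each is isomorphic to a subrepresentation. If the socle is reducible, they are not isomorphic.
\end{enumerate}
In both cases $\tau$ is the only constituent of $E\pi$ of level $l$.
\end{lemma}
\begin{proof}
In \eqref{E:GL}, the representation $\Z$ contributes the exponent $z$ to a support in $\De$ only if $\xi_1=\Z$, or if $\kappa=2$ and $\xi_3=\Z$. So $\Z\rtimes\tau$ has level $l+1$. The constituents counted by $\omega_{l+1}(\Z\rtimes\tau)$ are the $\Z\times\Lambda\otimes v$, where $\Lambda\otimes v$ runs $\kappa$ times through those counted by $\omega_l(\tau)$. Now $\Z\otimes r_\beta E\pi$ is a subrepresentation of a Jacquet module of $r_{\De+\beta}\pi$, so Lemma~\ref{L:P} gives the second inequality. The first holds because $\tau\hra E\pi$. For $\kappa=1$ we have equality throughout, which settles that case.

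In case (2), $\Z\rtimes\tau$ is isomorphic to $(\Z\rtimes\tau)^*$, so $\pi$ is also a quotient. Either $\pi$ occurs twice, or it is a direct summand and there is a second irreducible subrepresentation. In both cases we find two constituents to which \eqref{E:count} applies. They exhaust $\omega_{l+1}(\Z\rtimes\tau)$, and $\omega_l(E\pi)=\omega_l(\tau)$. In particular $\dim\ho(\pi,\Z\rtimes\tau)=\dim\ho(\tau,E\pi)=1$.
\end{proof}

The count leaves open the case where $\De$ is self-dual and $\Z\rtimes\tau$ is irreducible.

\begin{prop}\label{P:sd}
Let $\De$ be self-dual and let $\pi\hra\Z\rtimes\tau$ with $\pi,\tau$ irreducible. Then $\pi$ determines $\tau$, and $[E\pi:\tau]=1$.
\end{prop}
\begin{proof}
The interval $J=[y+1,z]$ is regular, and possibly empty. Let $\mathcal C$ be the class of $J$-reduced representations and put $e=r_\De$. For $V\in\mathcal C$, (Z2) shows that all $\gl$-constituents of $eV$ equal $\Z$. So $g\in\gl_{|\De|}$ acts on $eV$ by $\Z(g)\exp(\mathrm{val}(\det g)\eta)$ for a nilpotent operator $\eta$. We regard $eV$ as a representation of the symplectic factor with the endomorphism $\eta$. Then $EV=\ker\eta$ and $DV=\mathrm{coker}\,\eta$.

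We have $eV\in\mathcal C$. Indeed, a multisegment in $\De$ that contains $y$ once and $z$ more than once has a segment $[y',z]$ with $y'>y$, and (Z2) applies. By \eqref{E:GL} also $\Z\rtimes V\in\mathcal C$, and $N=e(\Z\rtimes V)$ has a filtration
\begin{equation}\label{E:three}
B\subseteq C\subseteq N,\qquad B\cong V,\quad C/B\cong\Z\rtimes eV,\quad N/C\cong V.
\end{equation}
Here $B$ comes from the open cell and $N/C$ from the closed cell.

\emph{Reduction to $\mathcal C$.} If $(\zeta,\tau_0)$ is the $J$-datum of $\tau$, then $\pi\hra\zeta\rtimes(\Z\rtimes\tau_0)$. So $\pi$ has a datum $(\zeta,\pi_0)$ with $\pi_0\hra\Z\rtimes\tau_0$. By \eqref{E:stab} and Lemma~\ref{L:der}, $[E\pi:\tau]\le[\zeta\rtimes E\pi_0:\tau]=[E\pi_0:\tau_0]$. We may therefore work in $\mathcal C$.

\emph{Uniqueness of $\tau$.} By Lemma~\ref{L:count} it suffices to show that $f=\Z\rtimes-$ is injective on the Grothendieck group of $\mathcal C$. By \eqref{E:three}, $ef-fe=2$. If $fv=0$ and $i$ is maximal with $e^iv\ne0$, then $0=e^{i+1}fv=2(i+1)e^iv$, which is absurd.

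\emph{Multiplicity one.} Let $\lambda(\pi)$ be the least integer with $\eta^{\lambda(\pi)}e\pi=0$. Each of the $\lambda(\pi)$ non-zero quotients $\ker\eta^{i+1}/\ker\eta^i$ embeds in $E\pi$, and hence contains $\tau$. Thus
\begin{equation}\label{E:lambda}
\lambda(\pi)-1+[E\pi:\tau]\le[e\pi:\tau]\le\lambda(\pi)\,[E\pi:\tau].
\end{equation}
We use induction on the rank. By Lemma~\ref{L:count} we may assume $\pi=\Z\rtimes\tau$. Take $V=\tau$ in \eqref{E:three} and put $\lambda=\lambda(\tau)$. If $\lambda>0$, write $\tau\hra\Z\rtimes\tau_1$ with $\tau_1$ irreducible. By induction, $\tau_1$ occurs once in $E\tau$, as its socle, and once in $D\tau$, as its cosocle. Therefore $[e\tau:\tau_1]=\lambda$ and $\eta^{\lambda-1}e\tau\cong\tau_1$.

\emph{Step 1: $\eta^\lambda\ne0$ on $N/B$.} We may assume $\lambda>0$. Let $U$ be the part of $r_{|\De|,|\De|}(\Z\times\Z)$ whose first factor has support $\De$. It is an extension of $\Z\otimes\Z$ by itself, and it is non-split because $\Z\times\Z$ is irreducible. The nilpotent operators of the two factors add up to $0$, since $\Z\times\Z$ has a central character. So $\eta\neq0$ on $U$. Restriction to the closed cell gives a map
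\[N\subseteq e((\Z\times\Z)\rtimes\tau_1)\to U\rtimes\tau_1.\]
It kills $B$, and its composite with the projection to $(U/\ker\eta)\rtimes\tau_1$ is $N\to N/C=\tau\hra\Z\rtimes\tau_1$. Hence $\eta v\in B$ implies $v\in C$. This says that $\eta$ induces an injection
\[\tau=N/C\to C/(B+\eta C)=\Z\rtimes D\tau.\]
The kernel $K$ of $\eta^{\lambda-1}\colon D\tau\sra\tau_1$ has no constituent $\tau_1$. By uniqueness, $\tau$ does not embed in $\Z\rtimes K$. The claim follows.

\emph{Step 2: $\eta^{\lambda+1}\ne0$ on $N$.} Replace $\Z$ by its deformation $\Z\cdot\exp(\epsilon\,\mathrm{val}\det)$ over $\C[\epsilon]/\epsilon^2$. We obtain a filtration $\tilde B\subseteq\tilde C\subseteq\tilde N$ with free subquotients that reduces to \eqref{E:three}. Here $\eta=-\epsilon$ on $\tilde B$, $\eta^\lambda=0$ on $\tilde C/\tilde B$, and $\eta=\epsilon$ on $\tilde N/\tilde C$. So $Q=\eta^\lambda(\eta+\epsilon)$ kills $\tilde C$ and equals $2\epsilon\eta^\lambda$ on $\tilde N/\tilde B$.

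Suppose $\eta^{\lambda+1}N=0$. Then $Q=\epsilon Q_1$ for a morphism $Q_1\colon N/C\to N$ that commutes with $\eta$, and hence has image in $E\pi$. Modulo $B$ we have $Q_1=2\eta^\lambda\ne0$. So $Q_1$ and the inclusion of $B$ are linearly independent in $\ho(\tau,E\pi)=\mathrm{End}(\pi)$, a contradiction.

\emph{Step 3.} We claim that $[e\pi:\tau]=\lambda+2$. For $\lambda=0$ this is clear. For $\lambda>0$, the non-zero map $\eta^{\lambda+1}$ factors as
\[\tau=N/C\xrightarrow{\ \eta^\lambda\ }\Z\rtimes\eta^{\lambda-1}e\tau=\Z\rtimes\tau_1\xrightarrow{\ \eta\ }B=\tau.\]
So $\tau$ is a direct summand of $\Z\rtimes\tau_1$, and $[\Z\rtimes\tau_1:\tau]=1$ by Lemma~\ref{L:count}. Any constituent $v$ of $e\tau$ has smaller level than $\tau$. If $\tau$ occurs in $\Z\rtimes v$, then it embeds by Lemma~\ref{L:count}, and $v\cong\tau_1$. The claim now follows from \eqref{E:three}. Since $\lambda(\pi)\ge\lambda+2$ by Step 2, \eqref{E:lambda} gives $[E\pi:\tau]=1$.
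\end{proof}

Apart from the statement on composition series, the next corollary is in \cite[\S3.3]{D2}. See also \cite{At2} for representations of Arthur type.

\begin{corollary}\label{C:soc}
Let $\De$ be any segment and $\tau$ irreducible. The socle of $\Z(\De)\rtimes\tau$ is either irreducible, or the sum of two representations which each occur once in the composition series. It is irreducible if $\De$ is regular. For irreducible $\pi$, the representation $E_\De\pi$ is zero or has irreducible socle.
\end{corollary}
\begin{proof}
It remains to treat $\De=[y,c]$ with $y<-c\le c$. Lemmas~\ref{L:der} and~\ref{L:raise} with $J=[y,-c-1]$ reduce this to the self-dual segment $[-c,c]$.
\end{proof}

\begin{corollary}\label{C:hom}
Let $\pi$ and $\pi'$ be irreducible.
\begin{enumerate}
\item If $\De$ is self-dual, then $\dim\ho(D_\De\pi',E_\De\pi)\le1$. For fixed $\pi$, equality holds for at most two $\pi'$.
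\item Let $a<b$ and $x\le a+1$ be exponents with $[x,b]$ regular. Then every non-zero morphism $D_{[x,b]}\pi'\to E_{[x,a]}\pi$ has irreducible image. This image has the same $[x,b]$-level as $\pi$.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose there is a non-zero morphism. Let $\tau'$ be the cosocle of its source and $\tau$ the socle of its target. Both are constituents of the image.

(1) By Lemma~\ref{L:count}, $\tau$ and $\tau'$ have the same level $l$. The dimension is at most $[E\pi:\tau']$, which is $1$ if $\tau'\cong\tau$. Otherwise \eqref{E:count} gives
\[\omega_l(\tau)+[E\pi:\tau']\,\omega_l(\tau')\le\omega_l(E\pi)\le2\omega_l(\tau),\]
and likewise with the roles exchanged. Hence $\omega_l(\tau)=\omega_l(\tau')$, $[E\pi:\tau']=1$, and $\tau'$ is the only other constituent of $E\pi$ of level $l$. In this case $\Z\rtimes\tau$ and $\Z\rtimes\tau'$ are irreducible by Lemma~\ref{L:count}. So there are at most two possibilities for $\pi'$ altogether.

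(2) Let $\ell=\ell_{[x,b]}$. Since $b\notin[x,a]\cup[-a,-x]$, \eqref{E:GL} gives
\begin{equation}\label{E:level}
\ell(\Z[x,a]\rtimes V)=\ell(V)\quad\text{for all }V.
\end{equation}
Thus $\ell(\tau')\le\ell(E_{[x,a]}\pi)\le\ell(\pi)\le\ell(\tau)$. By Lemma~\ref{L:count}, the radical of $D_{[x,b]}\pi'$ has smaller level than $\tau'$. So it does not contain $\tau$ as a constituent, and it maps to zero.
\end{proof}

\section{The symplectic Grassmannian}
In this section we drop the assumption $n\le m$. We write $\Phi_{a,b}$ for $I(\chi)$ as a representation of $G_n\times G_m$. The pair $(a,b)$ determines $\chi$ and $m-n=b-a$, and $n$ will be clear from the context.

\subsection{Orbits}
The orbits are the $X_x$ with $a+1-n\le x\le\min(a,b)+1$. The closure of $X_x$ is $X_{\le x}=\bigcup_{x'\le x}X_{x'}$, and we write $X_{>x}$ for its complement. By \cite[\S1]{KR2}, see also \cite[\S5]{D2},
\[S(X_x)\cong\id\big(\Z[x,a]^\vee\otimes\Z[x,b]^\vee\otimes S(G_{n-(a+1-x)})\big).\]
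For a representation $V$ of $G_n$ of finite length, let $M(V)=M_{a,b}(V)$ be the $G_m$-smooth part of $\ho_{G_n}(\Phi_{a,b},V)$. Let $M^{\le x}(V)$ consist of the morphisms that vanish on $S(X_{>x})$. Restriction to $X_x$ gives
\[M^{\le x}(V)/M^{\le x-1}(V)\hra M^x(V):=\Z[x,b]\rtimes E_{[x,a]}V.\]
In particular $M(V)$ has finite length. We put
\[H_{a,b}(\pi,\pi')=\ho_{G_n\times G_m}(\Phi_{a,b},\pi\otimes\pi'^\vee)=\ho_{G_m}(\pi',M(\pi)).\]
For $T\ne0$ in this space, define $t(T)$ by requiring $X_{\le t(T)}$ to be the support of $T$. Then $\pi'\hra M^{t(T)}(\pi)$, so $t(T)\ge x_a(\pi)$ and $t(T)\ge x_b(\pi')$.

Similitudes of $W_1$ and $W_2$ with multiplier $-1$ preserve $\Phi_{a,b}$ and every orbit. Exchanging the two factors, we see that a surjection $\Phi_{a,b}\sra V\otimes\pi'^\vee$ yields an embedding $V^*\hra M_{b,a}(\pi')$. Likewise $H_{a,b}(\pi,\pi')\cong H_{b,a}(\pi',\pi)$, compatibly with supports.

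\begin{lemma}\label{L:ext}
Assume $E_{[z,a]}V=0$ for all $z<x$. Then $M^{\le x}(V)\subseteq M^x(V)$, and the quotient has a finite filtration whose subquotients embed in representations $\Z[z,b]\rtimes U$ with $z<x$. In particular, if $x_a(\pi)=x_b(\pi')=x$ and $\pi'\hra M^x(\pi)$, then there is $T\in H_{a,b}(\pi,\pi')$ with $t(T)=x$.
\end{lemma}
\begin{proof}
For a locally closed union of orbits $A$, let $h_i(A)$ be the smooth homology $H_i(G_n,S(A)\otimes V^\vee)$. The contragredients of $h_0(X_{\le x})$ and $h_0(X_x)$ are $M^{\le x}(V)$ and $M^x(V)$. Induction on the second factor commutes with $G_n$-homology, so $h_i(X_z)$ has the form $\Z[z,b]^\vee\rtimes U$. For $z<x$ we have $h_0(X_z)=0$, and thus an exact sequence
\[h_1(X_z)\to h_0(X_{z+1}\cup\cdots\cup X_x)\to h_0(X_z\cup\cdots\cup X_x)\to0.\]
Now pass to contragredients.
\end{proof}

\begin{corollary}\label{C:one}
If $a\le b$, every irreducible $\pi$ has a lift.
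\end{corollary}
\begin{proof}
If $a=b$, then $\pi$ is a lift of itself by Lemma~\ref{L:ext}. In general, restrict sections to the Lagrangians that contain a fixed isotropic subspace of $W_2$ of dimension $b-a$. This is a $G_n$-equivariant surjection $\Phi_{a,b}\sra\Phi_{a,a}$. So $M_{a,b}(\pi)$ is non-zero, and it has finite length.
\end{proof}

\subsection{Jacquet modules}
For $n=m$ the Jacquet module of $\Phi_{a,b}$ is computed orbit by orbit in \cite{D1}, on the model of \cite{Ku} and \cite{Mi1}. We need a description that keeps the orbits glued together.

Write $W_1=Y\oplus\overline W_1\oplus Y^*$ with $Y$ isotropic of dimension $k$, and let $\overline X$ be the set of Lagrangians of $\overline W_1\oplus W_2$. Put
\[X^{(i)}=\{L:\dim L\cap Y=i\},\qquad O^k_{a,b}=r_k(S(X^{(0)})).\]
For $\overline L\in\overline X$ let $K=\overline L\cap W_2$ and $w=a+1-\dim\overline L\cap\overline W_1$. Then $\dim K=b+k+1-w$.

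\begin{lemma}\label{L:jac}
\begin{enumerate}
\item $r_k(S(X^{(i)}))\cong\Z[-a,-a+i-1]\times O^{k-i}_{a-i,b}$, compatibly with the labels of the orbits.
\item $O^k_{a,b}$ is the space of sections of an $\ell$-sheaf on $\overline X$. Its stalk at $\overline L$ is $S(\ho(K,Y))$, with the action of $\gl(Y)$ twisted by $\Z[w-k,w-1]$. The maps with $e$-dimensional cokernel correspond to Lagrangians in $X_{w-e}$.
\item Let $\mathcal V$ be a representation of $\gl_k\times G_{n-k}$ of finite length whose $\gl$-support does not contain $b+1$. Then the smooth part of $\ho(O^k_{a,b},\mathcal V)$ is naturally isomorphic to $\id(M_{a,b}(\mathcal V))$, induced from $\gl_k\times G_{m-k}$. The morphisms that vanish over the open set $\{w>x\}$ correspond to $\id(M^{\le x}_{a,b}(\mathcal V))$.
\end{enumerate}
\end{lemma}
In (3), $M_{a,b}$ is applied to the symplectic factor, and the space is zero if $k>m$.
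\begin{proof}
The stabilizer of $L$ acts on the fiber of the line bundle by $\chi\nu^{(n+m+1)/2}\circ\det_L$.

(1) Let $Y_0\subseteq W_1$ be isotropic of dimension $i$. The square root of the modular character of its stabilizer in $G_n$ is $\nu^{(2n-i+1)/2}$. After normalization, the sections over $\{L\supseteq Y_0\}$ therefore form
\begin{equation}\label{E:closed}
\Z[-a,-a+i-1]\otimes\Phi_{a-i,b}.
\end{equation}
Passing from $L$ to $L/Y_0$ does not change $L\cap W_2$. Since $X^{(i)}$ fibers over the Grassmannian of the subspaces $Y_0\subseteq Y$, (1) follows.

(2) For $L\in X^{(0)}$, the space $L\cap Y^\perp$ is the graph of a linear map $\overline L\to Y$ with $\overline L\in\overline X$. This identifies the quotient of $X^{(0)}$ by the center $\mathrm{Sym}^2Y$ of the unipotent radical with the vector bundle over $\overline X$ with fibers $\ho(\overline L,Y)$. The remaining part $\ho(\overline W_1,Y)$ of the unipotent radical acts on the fibers by translations.

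Integrate over $\mathrm{Sym}^2Y$ and apply the Fourier transform along the fibers. The translations become multiplications by characters, and taking coinvariants becomes restriction to the closed set
\[\mathcal X=\{(\overline L,v):\ v\in\ho(Y,\overline L),\ v(Y)\subseteq W_2\}.\]
So $O^k_{a,b}$ is the space of compactly supported sections of a line bundle on $\mathcal X$. The stabilizer of $\overline L$ acts on it by $\chi\nu^{(n+m+1)/2-k}\circ\det_{\overline L}$, so it is the pull-back of the bundle defining $\Phi_{a,b+k}$. The action of $\gl(Y)$ is twisted by the determinant composed with
\[\chi^{-1}\nu^{-\frac{n+m+1}2}\cdot\nu^{k+1}\cdot\nu^{n+m-k}\cdot\nu^{-\frac{2n-k+1}2}=\chi^{-1}\nu^{\frac{m-n+k}2},\]
that is, by $\Z[b+1,b+k]$. The four factors come from the original bundle, the two integrations and the normalization. The fiber of $\mathcal X$ over $\overline L$ is $\ho(Y,K)$. Undoing the Fourier transform on it multiplies the twist by $\nu^{-\dim K}$, which gives $\Z[w-k,w-1]$. The point $u\in\ho(K,Y)$ attached to $L$ is the restriction of $\overline L\to Y$ to $K$. So $L\cap W_2=\ker u$, and (2) follows.

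(3) By (R) and (V) we may discard the part of $\mathcal X$ where $v$ is not injective. The same holds over $\{w>x\}$. The rest fibers over the isotropic subspaces $Y_2=v(Y)$ of $W_2$, with fiber $\mathrm{Iso}(Y,Y_2)\times\{\overline L\supseteq Y_2\}$. By \eqref{E:closed}, with the two sides exchanged, the second factor gives $\Z[-b-k,-b-1]\otimes\Phi_{a,b}$, and $\overline L/Y_2$ lies in the orbit labelled $w$. The characters of $\gl(Y)$ and $\gl(Y_2)$ are inverse to each other and can be absorbed into $S(\mathrm{Iso}(Y,Y_2))$. So this part is $\id(S(\gl_k)\otimes\Phi_{a,b})$, which proves (3).
\end{proof}

For $\xi\in\irr(\gl_k)$ let $\xi^{(i)}$ be the largest representation with
\[\xi^{(i)}\otimes\Z[-a,-a+i-1]\subseteq r_{k-i,i}(\xi).\]
For $T\in M(\xi\rtimes V)$ let $T'\colon r_k(\Phi_{a,b})\to\xi\otimes V$ be the morphism given by Frobenius reciprocity.

\begin{prop}\label{P:K}
Assume that $b+1$ is not in the support of $\xi$.
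\begin{enumerate}
\item Filter $M_{a,b}(\xi\rtimes V)$ by the least $i$ such that $T'$ is non-zero on $X^{(i)}$. The $i$-th subquotient embeds in $\xi^{(i)}\rtimes M_{a-i,b}(V)$. If $-a$ is not in the support of $\xi$, then $M(\xi\rtimes V)\cong\xi\rtimes M(V)$.
\item Let $T$ lie in the $i$-th step, and suppose $\xi^{(i')}=0$ for all $i'>i$. If the image of $T$ lies in $\xi^{(i)}\rtimes M^{\le x}_{a-i,b}(V)$, then $T\in M^{\le x}(\xi\rtimes V)$.
\item If all exponents of $\xi$ are less than $x$ and different from $-a$, then $M^{\le x}(\xi\rtimes V)=\xi\rtimes M^{\le x}(V)$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) follows from Lemma~\ref{L:jac}(1) and (3), Bernstein reciprocity and (V).

In (2), note that $X^{(0)}\cap X_{>x}$ lies over $\{w>x\}$. So Lemma~\ref{L:jac} shows that $T'$ vanishes on $X^{(i)}\cap X_{>x}$. The strata $X^{(i')}\cap X_{>x}$ with $i'>i$ admit no non-zero morphism to $\xi\otimes V$. Hence $T'$, and so $T$, vanishes on $X_{>x}$.

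In (3), one inclusion is (2). Conversely let $T\in M^{\le x}(\xi\rtimes V)$. Over $\{w>x\}$, the morphism $T'$ vanishes on the sections supported where $u\colon K\to Y$ is surjective. The stalks of the quotient sheaf have no non-zero morphism to $\xi$ by (R) and (V), because $w-1$ is not an exponent of $\xi$. By the localization principle \cite[\S2]{BZ1}, $T'$ vanishes over $\{w>x\}$.
\end{proof}

\subsection{A support theorem}
The identity of characteristic functions in the next proof goes back to Tamagawa \cite{Tam}.

\begin{lemma}\label{L:dist}
Let $0\le i<k$ and $j\le k+i$. Let $\delta$ be a distribution on $\Mat_{k,j}$ with $\delta(\phi(g^{-1}\,\cdot))=|\det g|^i\delta(\phi)$ for $g\in\gl_k$. Then $\delta$ is supported on the matrices of rank at most $i$.
\end{lemma}
\begin{proof}
By (R), a stratum of rank less than $k$ carries such a distribution only if the rank is $i$. So we may assume $j\ge k$, and we must show that $\delta$ vanishes on the matrices of rank $k$. The twisted $\gl_k$-coinvariants of the functions on this stratum form a representation of $\gl_j$. Up to a twist it is the contragredient of $\Z[\nu^0,\nu^{j-k-1}]\times\Z[\nu^{i-k},\nu^{i-1}]$. The first segment is contained in the second, so this representation is irreducible.

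Let $\mathcal O$ be the ring of integers, with maximal ideal $\mathfrak p$ and residue cardinality $q$. Let $\phi_0$ be the characteristic function of the surjective maps $\mathcal O^j\to\mathcal O^k$. Its image in the coinvariants is non-zero by positivity. Right translates of $\delta$ satisfy the same hypothesis as $\delta$, so it suffices to prove $\delta(\phi_0)=0$. Let $\phi_\Lambda$ be the characteristic function of $\ho(\mathcal O^j,\Lambda)$. M\"obius inversion gives
\[\phi_0=\sum_{\mathfrak p\mathcal O^k\subseteq\Lambda\subseteq\mathcal O^k}(-1)^eq^{e(e-1)/2}\phi_\Lambda,\qquad q^e=[\mathcal O^k:\Lambda].\]
Since $\delta(\phi_\Lambda)=q^{-ei}\delta(\phi_{\mathcal O^k})$, the $q$-binomial theorem yields
\[\delta(\phi_0)=\delta(\phi_{\mathcal O^k})\prod_{h=0}^{k-1}(1-q^{h-i})=0.\qedhere\]
\end{proof}

\begin{prop}\label{P:supp}
Assume $b\le a$ and $y\le b+1$, and let $\Sigma=\Z[y,a]\rtimes V$.
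\begin{enumerate}
\item If $T\in M_{a,b}(\Sigma)$ lies in $M^{\le t}$ but not in $M^{\le t-1}$, with $t>y$, then $t\le-a\le a$.
\item If such a $T$ generates an irreducible representation $\pi'$, then
\[\pi'\hra\Z[t,b]\rtimes E_{[t,-a-1]}(\Z[y,-a-1]\rtimes V).\]
\end{enumerate}
\end{prop}
\begin{proof}
Take $\xi=\Z[y,a]$ and $k=a+1-y$. Consider the stalk of $O^k_{a,b}$ at $\overline L$, and put $i=a+1-w$. A morphism from it to $\xi$ is a distribution on $\ho(K,Y)$ that transforms by $|\det|^i$, and $\dim K=k+i+(b-a)\le k+i$. It is supported in rank at most $i$, by Lemma~\ref{L:dist} if $i<k$ and trivially otherwise. These maps correspond to Lagrangians in $X_{\le y}$. By the localization principle, $T'$ vanishes on $X^{(0)}\cap X_{>y}$.

So the non-zero restriction of $T'$ to $X_t$ first appears on a stratum $X^{(h)}\cap X_t$ with $h>0$ and $\xi^{(h)}\ne0$. This forces $[-a,-a+h-1]=[-a,a]$, and then $t\le a+1-h=-a$. By Lemma~\ref{L:jac}(1) we obtain a non-zero morphism to $\xi^{(h)}\otimes V=\Z[y,-a-1]\otimes V$ from the Jacquet module of the open stratum of the orbit $X_t$ for $\Phi_{-a-1,b}$. The other strata of this orbit involve the exponent $a+1$. By (V) the morphism extends uniquely to the whole orbit. The construction is $G_m$-equivariant, so (2) follows.
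\end{proof}

\section{The spectrum}
From now on $a\le b$. We will apply Proposition~\ref{P:supp} mostly to $M_{b,a}$, that is, to the larger group.

\subsection{Reduction of the rank}
\begin{lemma}\label{L:red}
Let $J$ be a regular interval with top $z\le a$ and $-a\notin J$. Assume that $-b\notin J$ or $J=[-b,z]$. Let $\pi'$ be a lift of $\pi$, and let $(\xi,\pi_0)$ and $(\xi',\pi_0')$ be the $J$-data of $\pi$ and $\pi'$. Then one of the following holds.
\begin{enumerate}
\item $\xi'=\xi$ and $H_{a,b}(\pi,\pi')\hra H_{a,b}(\pi_0,\pi_0')$.
\item $J=[-b,z]$, $\xi'=\xi\times\Z(J)$ and $H_{a,b}(\pi,\pi')\hra H_{a,-z-1}(\pi_0,\pi_0')$.
\end{enumerate}
In both cases the image $T_0$ of $T\ne0$ satisfies $t(T)\le t(T_0)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{P:K}, $H_{a,b}(\pi,\pi')\subseteq\ho(\pi',\xi\rtimes M(\pi_0))$. So $\xi$ is a subproduct of $\xi'$. If they are equal, Lemma~\ref{L:der}(3) gives (1).

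Otherwise use the inclusion of $H_{b,a}(\pi',\pi)$ in $\ho(\pi,M_{b,a}(\xi'\rtimes\pi_0'))$ and the filtration of Proposition~\ref{P:K}(1). The subquotient with $i=0$ does not contain $\pi$, since $\xi'$ is not a subproduct of $\xi$. If $i>0$ and $\xi'^{(i)}\ne0$, then $[-b,-b+i-1]$ lies in the support of $\xi'$ and contains $z$. So it equals $J$, and $\xi'=\xi''\times\Z(J)$ for a $J$-product $\xi''$. By Lemma~\ref{L:P} this subquotient embeds in $\xi''\rtimes M_{-z-1,a}(\pi_0')$. Thus $\xi''$ is a subproduct of $\xi$, which forces $\xi''=\xi$ and gives (2). The claim on supports is Proposition~\ref{P:K}(2).
\end{proof}

The following proposition contains Theorem~\ref{T:2}(1).

\begin{prop}\label{P:gen}
Let $y=x_a(\pi)$ and $\pi\hra\Z[y,a]\rtimes\tau$ with $\tau$ irreducible, and assume $-b\notin[y,a]$. Then
\[\dim H_{a,b}(\pi,\pi')=\dim\ho(\pi',\Z[y,b]\rtimes\tau)\le1,\]
and $t(T)=x_b(\pi')=y$ for every $T\ne0$.
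\end{prop}
\begin{proof}
The bound by $1$ is Corollary~\ref{C:soc}. We first prove by induction on $n$ that the left side is at most the middle term. If $y=a+1$, this holds because $M(\pi)\subseteq M^y(\pi)$.

\emph{The case $y\le a$, $y\ne-a$.} Let $J=[y,z]$, where $z=-a-1$ if $-a\in[y,a]$ and $z=a$ otherwise. This interval is regular and contains neither $-a$ nor $-b$. By Lemma~\ref{L:raise}, $x_a(\pi_0)=z+1$ and $\pi_0\hra\Z[z+1,a]\rtimes\tau_0$. The inequality follows from Lemma~\ref{L:red}(1), the induction hypothesis and Lemma~\ref{L:raise} with $c=b$.

\emph{The case $y=-a\le a$.} Here $a<b$, and $[y,b]$ is regular. By Corollary~\ref{C:hom}(2) it suffices to show that $t(T)=y$ for all $T\ne0$. Apply Lemma~\ref{L:red} with $J=[y+1,a]$. We still have $x_a(\pi_0)=y$, by \eqref{E:stab} and because $\Z[y',a]$ commutes with $J$-products. So we may assume that $\pi$ is $J$-reduced, and then $t(T)\in\{y,a+1\}$.

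Suppose $t(T)=a+1$. Then $x_b(\pi')=a+1$ by Proposition~\ref{P:supp}(1). Put $\Gamma=[a+1,b]$ and $e=r_{[y,a]}$, so that $\pi'\hra\Z(\Gamma)\rtimes\pi$. All segments of the $[y,b]$-product of $\pi'$ lie in $\Gamma$, and hence so do those of $\pi$. Therefore $\ell_\Gamma(\pi)=\ell_{[y,b]}(\pi)$. Call this number $l$. It follows that $\ell_\Gamma(e\pi)\le l$. Since $\pi\hra\Z[y,a]\rtimes\tau$, we also get $\ell_\Gamma(\tau)=l$. Let
\[\tau^+=\soc(\Z(\Gamma)\rtimes\tau),\qquad\pi^+=\soc(\Z[y,b]\rtimes\tau).\]
By \eqref{E:GL}, $e(\Z(\Gamma)\rtimes\pi)=\Z(\Gamma)\rtimes e\pi$. By Lemma~\ref{L:count} this contains $\tau^+$ exactly $[e\pi:\tau]$ times. The composite
\[\Z(\Gamma)\rtimes\pi\to\Z(\Gamma)\times\Z[y,a]\rtimes\tau\to\Z[y,b]\rtimes\tau\]
is non-zero, since its Frobenius adjoint is surjective. So $\pi^+$ is a constituent of $\Z(\Gamma)\rtimes\pi$. It differs from $\pi'$ because $x_b(\pi^+)\le y$. Moreover $e\pi^+$ contains $\tau^+$, because $\pi^+\hra\Z[y,a]\rtimes(\Z(\Gamma)\rtimes\tau)$. Thus
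\begin{equation}\label{E:less}
[e\pi':\tau^+]<[e\pi:\tau].
\end{equation}
On the other hand, apply Lemma~\ref{L:jac}(3) with $\mathcal V=e\pi$. Then $T$ induces a morphism $e\pi'\to M(e\pi)\to\Z(\Gamma)\rtimes e\pi$, and by adjunction a morphism $D_\Gamma e\pi'\to e\pi$. Let $\mathcal V'$ be its cokernel. By naturality, the morphisms $O^k_{a,b}\to\mathcal V'$ induced by $T$ lie in $\id(M^{\le a}(\mathcal V'))$. So they vanish on the image of $S(X_{a+1})$. But $T$ maps $S(X_{a+1})$ onto $\pi\otimes\pi'^\vee$, hence $\mathcal V'=0$. Since $\ell_\Gamma(e\pi')\le l+1$, Lemma~\ref{L:count} and the right exactness of $D_\Gamma$ give
\[[e\pi:\tau]\le[D_\Gamma e\pi':\tau]\le[e\pi':\tau^+].\]
This contradicts \eqref{E:less}, and the upper bound is proved.

\emph{Existence and support.} Suppose first $-b\le a$, so that $-b<y$. Then $\Z[y,b]\rtimes\tau$ has irreducible socle $\pi'$, which is a lift by Corollary~\ref{C:one}. We have $x_b(\pi')\le y\le t(T)$, with equality by Proposition~\ref{P:supp}(1).

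Otherwise $J=(-\infty,a]$ is regular and does not contain $-b$. Let $(\zeta,\tau_0)$ be the $J$-datum of $\tau$. No segment of $\zeta$ starts before $y$, since $x_a(\pi)=y$. So every irreducible $\pi'\hra\Z[y,b]\rtimes\tau$ embeds in $\Z[y,a]\times\zeta\rtimes(\Z[a+1,b]\rtimes\tau_0)$, and the representation in brackets is $J$-reduced. Hence the $J$-product of $\pi'$ is $\Z[y,a]\times\zeta$, and $x_b(\pi')=y$. Now apply Lemma~\ref{L:ext}.
\end{proof}

\subsection{Multiplicity one and the lifting property}
By Proposition~\ref{P:gen} we may assume from now on that $\chi$ is exceptional, that is, $-b\le a$.

\begin{proof}[Proof of Theorem~\ref{T:1}, parts (1) and (3)]
Lifts exist by Corollary~\ref{C:one}. Let $y=x_a(\pi)$. If $y>-b$, Proposition~\ref{P:gen} applies. If $y<-b$, Lemmas~\ref{L:red}(1) and~\ref{L:raise} with $J=[y,-b-1]$ reduce both claims to the case $y=-b$. So let $y=-b$.

If $a=b$, then $t(T)=y$ for all $T\ne0$ by Proposition~\ref{P:supp}(1). So $H_{a,a}(\pi,\pi')$ embeds in $\ho(D_{[-a,a]}\pi',E_{[-a,a]}\pi)$. By Corollary~\ref{C:hom}(1) we have multiplicity one and at most two lifts.

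If $a<b$, apply Lemma~\ref{L:red} to $J=[-b,z]$ with $z=\min(a,-a-1)$. Then $x_a(\pi_0)=z+1$. In each of the two alternatives, $\pi'$ is determined by $\pi_0'$.

In the first alternative, Proposition~\ref{P:gen} applies to $\pi_0$, and $[z+1,b]$ is regular. So there is at most one $\pi_0'$. In the second we have to consider $H_{a,-z-1}(\pi_0,\pi_0')$. If $z=a$, it is covered by Proposition~\ref{P:gen}. If $z=-a-1$, it is covered by the case $a=b$. Either way there are at most two $\pi_0'$. All multiplicities are at most one.
\end{proof}

If $-a\le a$, then $z=-a-1$ above, and every branch of the proof ends with a morphism whose support is $X_{\le-a}$. By Lemma~\ref{L:red} we have therefore also shown:
\begin{equation}\label{E:bound}
\text{if }-a\le a\text{ and }x_a(\pi)\le-b,\text{ then }t(T)\le-a\text{ for all }T\ne0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:1}(2)]
Let $y=x_b(\pi')$ and suppose $t=t(T)>y$. Then $t\le-b$ by Proposition~\ref{P:supp}(1). Apply Lemma~\ref{L:red}(1) with the interval $(-\infty,y-1]$. By \eqref{E:stab} this does not change $x_b(\pi')$, and it does not decrease $t$. So we may assume $x_a(\pi)\ge y$.

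Write $\pi'\hra\Z[y,b]\rtimes\tau$ with $\tau$ irreducible. Put $z=-b-1$ and $J=[y,z]$, and let $(\zeta,\tau_0)$ be the $J$-datum of $\tau$. By Lemmas~\ref{L:raise} and~\ref{L:red}(1), both $\pi'$ and $\pi$ have the $J$-product $\xi=\Z(J)\times\zeta$. Let $\beta$ be its support and $l$ its number of factors, and let $(\xi,\pi_0)$ be the datum of $\pi$. Proposition~\ref{P:supp}(2) gives
\[\pi\hra\Z[t,a]\rtimes E_{[t,z]}V,\qquad V=\Z(J)\rtimes\tau\subseteq\xi\rtimes\tau_0.\]
We compute $r_\beta$ of the induced representation by \eqref{E:GL}. Since $-a\notin J$, the character $\Z[t,a]$ contributes only an initial piece $\Z[t,h]$ with $h\le z$. If $h<z$, we would need a Jacquet module of $V$ with support in $J$ that contains $z$ exactly $l+1$ times. There is none, so $h=z$. The remaining contribution then comes from $r_\beta V\subseteq\xi\otimes\tau_0$. Hence $r_\beta(\Z[t,a]\rtimes E_{[t,z]}V)$ has a filtration by representations $\Lambda\otimes\Z[z+1,a]\rtimes\tau_0$.

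It follows that $\pi_0\hra\Z[z+1,a]\rtimes\tau_0$, and so $\pi\hra\Z[y,a]\rtimes\tau$ by Lemma~\ref{L:raise}. Thus $x_a(\pi)=y$ and $\pi'\hra M^y(\pi)$. Lemma~\ref{L:ext} produces a morphism with support $X_{\le y}$. It is not proportional to $T$, which contradicts multiplicity one.

Finally, if $\pi\otimes\pi'^\vee$ is a quotient of $S(X_x)$, then $x\ge x_b(\pi')=t(T)$. This is the lifting property.
\end{proof}

\subsection{Exceptional characters}
\begin{proof}[Proof of Theorem~\ref{T:2}(2)]
Condition \eqref{E:A} is necessary by Theorem~\ref{T:1}(2), so we assume it.

Let $x>-a$. Then $-a\le a$. If $\pi'$ is a lift, \eqref{E:bound} gives $x_a(\pi)>-b$, and Proposition~\ref{P:gen} gives $x_a(\pi)=x$. The converse is Lemma~\ref{L:ext}.

Now let $x\le-a$. The interval $J=(-\infty,x-1]$ is regular and does not contain $-a$, and $(\xi,\pi_0)$ is the $J$-datum of $\pi$. By Proposition~\ref{P:K}(3) and Lemma~\ref{L:ext},
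\[M^{\le x}(\pi)\subseteq M^{\le x}(\xi\rtimes\pi_0)=\xi\rtimes M^{\le x}(\pi_0)\subseteq\xi\rtimes M^x(\pi_0).\]
A lift $\pi'$ embeds in $M^{\le x}(\pi)$, so (b) is necessary.

Conversely, let $\pi'\subseteq\xi\rtimes M^x(\pi_0)$. If $\pi'$ did not lie in $\xi\rtimes M^{\le x}(\pi_0)$, Lemma~\ref{L:ext} would embed it in some $\xi\times\Z[z,b]\rtimes U$ with $z<x$. By (Z3) and (Z2) this would give $x_b(\pi')\le z$. So $\pi'\hra M(\xi\rtimes\pi_0)$, and there is a surjection
\[\Phi_{a,b}\sra\Sigma\otimes\pi'^\vee,\qquad\pi\subseteq\Sigma\subseteq\xi\rtimes\pi_0.\]

Suppose $x\le-b$, and let $\pi_1$ be an irreducible quotient of $\Sigma$. Then $\pi'$ is a lift of $\pi_1$. By Lemma~\ref{L:red}(1) they have the same $J$-product, and $\xi$ is a subproduct of it. By Lemma~\ref{L:der}(2), $\pi_1\cong\pi$, as required.

Suppose $x>-b$. Then $a<b$ and $[x,b]$ is regular. Proposition~\ref{P:supp}(1) gives
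\[\Sigma^*\hra M_{b,a}(\pi')\subseteq\Z[x,a]\rtimes E_{[x,b]}\pi'.\]
Let $\tau$ be the socle of $E_{[x,b]}\pi'$. By \eqref{E:A} and Corollary~\ref{C:hom}(2), $\pi\hra\Z[x,a]\rtimes\tau$, and $\pi$ has the same $[x,b]$-level as $\tau$. By Lemma~\ref{L:count} and \eqref{E:level}, $\pi$ is then not a constituent of $\Z[x,a]\rtimes(E_{[x,b]}\pi'/\tau)$. The cosocle of $\Sigma^*$ is $\pi$, so $\Sigma^*\subseteq\Z[x,a]\rtimes\tau$. By Corollary~\ref{C:soc}, $\pi$ is either the whole socle of $\Z[x,a]\rtimes\tau$ or occurs in it only once. In both cases $\pi\subseteq\Sigma^*\subseteq M_{b,a}(\pi')$, so $\pi'$ is a lift of $\pi$.
\end{proof}

\subsection{An example with three lifts}
Let $\Ff$ have characteristic $0$ and let $\mu$ have order two. We use two facts from \cite{KR1}. For real $s$, the degenerate principal series $I(\mu\nu^s)$ of $G_N$ is irreducible if $|s|>\frac{N-1}2$. For odd $N$, $I(\mu)$ is the sum of two non-isomorphic irreducible representations. For $N=1$ we write $\mu\rtimes1=\tau_+\oplus\tau_-$, and recall that conjugation by $\gl_2(\Ff)$ exchanges the summands.

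\begin{proof}[Proof of Theorem~\ref{T:3}]
Write $i$ for the exponent $\mu\nu^i$, so that $a=-1$ and $b=j$. Let $J=[-j,-1]$ and $\zeta=\Z(J)$. Then $\pi=\zeta\rtimes1$ is irreducible, and Proposition~\ref{P:K}(1) gives
\[M(\pi)=\zeta\times\Z[0,j]\rtimes1.\]
This contains $\Z[-j,j]\rtimes1$, whose two summands are therefore lifts. By \eqref{E:GL}, $\Z[-j,j]\rtimes1$ has $J$-level two. Its only Jacquet module that realizes this level is $\zeta\times\zeta\otimes(\tau_+\oplus\tau_-)$. By Lemma~\ref{L:der}(2) an irreducible representation cannot account for both parts, so both summands have level two.

Let $\sigma=\soc(\Z[0,j]\rtimes1)$. It is irreducible, since $[0,j]$ is regular, and hence invariant under conjugation by similitudes. If $\sigma$ were not $J$-reduced, its $J$-datum would be $(\zeta,\tau_+)$ or $(\zeta,\tau_-)$ by \eqref{E:GL}. Neither is invariant, so $\sigma$ is $J$-reduced. Thus $\soc(\zeta\rtimes\sigma)\subseteq M(\pi)$ has level one and is a third lift.
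\end{proof}

\end{document}
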